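\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathsf p}
\newcommand{\X}{\mathcal X}
\newcommand{\PVI}{${\rm P}_{\rm VI}$}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[]{An elliptic isomonodromic system for the general two-point correlation of the anisotropic square lattice Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jimbo and Miwa showed that the diagonal correlations of the square lattice Ising model are Painlev\'e VI $\tau$-functions, and Witte showed that the next-to-diagonal ones are given by a solution of the associated linear system. We prove a result of this kind for every lattice separation $(M,N)$ and all non-critical ferromagnetic couplings. The spin and disorder correlations at the corners of any plaquette are values of the fundamental solution of a $2\times2$ isomonodromic system on a torus with two singular points. They satisfy an explicit closed system of first order nonlinear differential equations in the couplings, in which $M$ and $N$ occur only as parameters. This gives the extension of the Jimbo--Miwa equation asked for by Boukraa, Maillard and McCoy. As a special case we prove the low temperature Painlev\'e VI equations which those authors inferred from series expansions.
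\end{abstract}

\subjclass[2020]{82B20, 34M55, 34M56, 33E05}
\maketitle

Let $\Gamma_{M,N}=\langle\sigma_{0,0}\sigma_{M,N}\rangle$ be the two-point correlation of the zero field Ising model on the infinite square lattice. Jimbo and Miwa \cite{JM} proved that below the critical temperature the function $\sigma=t(t-1)\frac{d}{dt}\log\Gamma_{N,N}-\frac t4$ satisfies a $\sigma$-form of the sixth Painlev\'e equation,
\begin{equation}\label{JM}
 [t(t-1)\sigma'']^2=N^2[(t-1)\sigma'-\sigma]^2
 -4\sigma'\left[(t-1)\sigma'-\sigma-\tfrac14\right](t\sigma'-\sigma),
\end{equation}
where $t=k^{-2}$ in the notation of (\ref{param}) below. There is a similar statement above the critical temperature. One equation, of fixed order and degree, therefore covers all distances along the diagonal.

Much less is known in other directions. Starting from a bordered Toeplitz determinant of Au-Yang and Perk \cite{AYP}, Witte \cite{W07} identified $\Gamma_{N,N-1}$ with an entry of the solution of a linear system belonging to (\ref{JM}), evaluated at a point fixed by the anisotropy. Basor, Ehrhardt, Gharakhloo, Its and Li \cite{BEGIL} built on this to obtain the large $N$ asymptotics. The row and column correlations are Toeplitz determinants, and are covered by Witte's later work on Garnier systems \cite{W16}. For general $(M,N)$ one has the quadratic difference equations of McCoy, Wu and Perk \cite{MW,Pe}. One also has expressions as polynomials in three complete elliptic integrals \cite{MM}, whose degree grows with the separation. Boukraa, Maillard and McCoy \cite{BMM} singled out the extension of (\ref{JM}) to general $(M,N)$ as an outstanding open question. By fitting series expansions they found \PVI\ equations for $\Gamma_{M,N}$ on one unphysical curve in the plane of the couplings; see also \cite{BCMM}.

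We ask whether every $\Gamma_{M,N}$, at arbitrary couplings, belongs to an isomonodromic system whose size does not grow with $M$ and $N$. Proposition \ref{main} shows that it does, and gives the resulting nonlinear differential equations explicitly. The spectral variable now lives on an elliptic curve, and the system has two singular points, with exponents $\pm\frac12(N+M+1)$ and $\pm\frac12(N-M)$. When $M=N$ the second singularity disappears, and we recover a statement of the kind proved in \cite{W07}. We start from the form factor expansion, because the Toeplitz structure used there is not available in general.

We follow the conventions of \cite{W07}. The dimensionless couplings are $\bar K>0$ in the direction of $M$ and $K>0$ in the direction of $N$, and
\begin{equation}\label{param}
 S=\sinh2K,\quad \bar S=\sinh2\bar K,\quad C=\cosh2K,\quad \bar C=\cosh2\bar K,\quad k=S\bar S .
\end{equation}
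The low temperature phase is $k>1$. We assume $k\ne1$ throughout. The disorder correlation $\Gamma^*_{M,N}=\langle\mu_{0,0}\mu_{M,N}\rangle$ is $\Gamma_{M,N}$ evaluated at the dual couplings,
\begin{equation}\label{dual}
 S\mapsto1/\bar S,\qquad \bar S\mapsto1/S,\qquad k\mapsto1/k .
\end{equation}
Both correlations are even in $M$ and in $N$, so it suffices to take $M\in\Z$ and $N\geq0$. We denote the Pauli matrices by $\p_1,\p_2,\p_3$.

The only exact result on the Ising model that we need is the form factor expansion. It goes back to \cite{WMTB,PT}, and in factorised form to \cite{Ya}. We quote it from \cite[Eqs.~(33)--(35)]{BL}, in the limit of infinite circumference; see also \cite{IL}.

\begin{proposition}[\cite{Ya,BL}]\label{ff}
Define $\gamma=\gamma(\phi)>0$ by
\begin{equation}\label{curve}
 S\cosh\gamma+\bar S\cos\phi=C\bar C .
\end{equation}
Then for $M\in\Z$ and $N\geq0$
\begin{multline}\label{ffexp}
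 \Gamma_{M,N}=|1-k^{-2}|^{1/4}\sum_{r}\frac{(\bar S/S)^{r^2/2}}{r!}\\
 \times\int_{[-\pi,\pi]^r}\prod_{j=1}^r\frac{d\phi_j}{2\pi}\frac{e^{iM\phi_j-N\gamma_j}}{\sinh\gamma_j}
 \prod_{i<j}\frac{\sin^2\frac12(\phi_i-\phi_j)}{\sinh^2\frac12(\gamma_i+\gamma_j)},
\end{multline}
where $r\geq0$ runs over the even integers if $k>1$ and over the odd integers if $k<1$.
\end{proposition}

The curve (\ref{curve}) and the ratio $\bar S/S$ are invariant under (\ref{dual}). Hence $\Gamma_{M,N}$ and $\Gamma^*_{M,N}$ are, up to their prefactors, the even and odd parts of a single series. We now put this series into elliptic form, taking $k>1$ until we reach Proposition \ref{main}.

Let ${\rm K},{\rm K}'$ be the quarter periods for the modulus $\kappa=1/k$, and put $\omega=i{\rm K}'/2{\rm K}$ and $\Lambda=\Z+\omega\Z$. With the Jacobi functions evaluated at $2{\rm K}x$, define
\[
 g_1=\frac{1+\kappa\sn^2}{\sn},\qquad g_2=\frac{1-\kappa\sn^2}{\sn},\qquad g_3=\frac{\cn\dn}{\sn},
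\]
\begin{equation}\label{fdef}
 f_1=\frac{g_2-g_3}{1-\kappa},\qquad f_2=\frac{g_1-g_3}{1+\kappa},\qquad
 s:=f_3=\frac{g_1-g_2}{2\sqrt\kappa}=\sqrt\kappa\,\sn .
\end{equation}
Changing the difference to a sum in a numerator of (\ref{fdef}) gives $1/f_a$. Thus $f_a$ has zeros and poles only on $\Lambda$. It is odd, and
\[
 f_a(x)=c_ax+O(x^3),\qquad (c_1,c_2,c_3)={\rm K}\,(1-\kappa,\,1+\kappa,\,2\sqrt\kappa).
\]
The half-period formulae give
\begin{equation}\label{fper}
 \begin{aligned}
 (f_1,f_2,f_3)(x+1)&=(-1/f_1,\,-1/f_2,\,-f_3)(x),\\
 (f_1,f_2,f_3)(x+\omega)&=(-f_1,\,1/f_2,\,1/f_3)(x).
 \end{aligned}
\end{equation}
We write $\ell_a=f_a'/f_a$. These functions are odd, and $\ell_a(x)=1/x+O(x)$.

Choose $v$ on the open segment from $0$ to $\omega/2$, and $u=-v$, so that $\sn(2{\rm K}(v-u))=iS$. At this argument $\cn=C$ and $\dn=\bar C/\bar S$, and therefore
\begin{equation}\label{fval}
 (f_1,f_2,f_3)(v-u)=i\left(\frac{C\bar C-S-\bar S}{k-1},\ \frac{C\bar C+S-\bar S}{k+1},\ \sqrt{S/\bar S}\right).
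\end{equation}
The classical uniformisation of (\ref{curve}), used for form factors in \cite{IL}, is
\[
 e^{i\phi}=\frac{s(\theta-u)}{s(\theta-v)},\qquad e^{-\gamma}=s(\theta-u)s(\theta-v),
\]
and $e^{i\phi}$ goes once round the unit circle as $\theta$ runs over $[0,1]$. The addition theorem for $\sn$ gives (\ref{curve}) and the first of the identities
\[
 \frac{d\phi}{d\theta}=-\frac{4{\rm K}}{\bar S}\sinh\gamma,\qquad
 \frac{\bar S}{S}\,\frac{\sin^2\frac12(\phi-\phi')}{\sinh^2\frac12(\gamma+\gamma')}=s(\theta-\theta')^2 .
\]
In the second identity both sides are elliptic in $\theta$ with periods $1$ and $2\omega$. Their divisors consist of a double zero at $\theta'$ and a double pole at $\theta'+\omega$, and their leading terms at $\theta=\theta'$ agree.

For a continuous function $W$ of period $1$ on $\R$, define the column vector
\begin{equation}\label{Zdef}
 Z[W]=\sum_{r\geq0}\frac1{r!}\Big(\frac{c_3}{\pi}\Big)^{r}\int_{[0,1]^r}
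 \prod_{j=1}^rW(\theta_j)\,d\theta_j\prod_{i<j}s(\theta_i-\theta_j)^2\;\;\p_1^{\,r}\begin{pmatrix}1\\0\end{pmatrix}.
\end{equation}
Since $|s|<1$ on $\R$, this is dominated by an exponential series. Proposition \ref{ff} now reads
\begin{equation}\label{ZGamma}
 Z\big[s(\theta-u)^{N+M}s(\theta-v)^{N-M}\big]
 =\varrho\begin{pmatrix}k^{1/4}\,\Gamma_{M,N}\\ k^{-1/4}\,\Gamma^*_{M,N}\end{pmatrix},
 \qquad \varrho:=|k-k^{-1}|^{-1/4}.
\end{equation}

To construct the isomonodromic system we attach a weight of odd degree to the plaquette whose lower left corner is $(M,N)$,
\begin{equation}\label{weight}
 w(x)=s(x-u)^n\,s(x-v)^m,\qquad n:=N+M+1,\quad m:=N-M .
\end{equation}
One further factor, depending on a spectral variable $x\notin\R+\omega\Z$, makes the degree even. We set
\begin{equation}\label{Gdef}
 \psi_\pm(x)=Z\big[w(\theta)\,s(\theta-x)^{\pm1}\big],\qquad
 G=(\psi_+,\ \p_1\psi_-),\qquad Y=G\,w^{\p_3/2}.
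\end{equation}
The $2\times2$ matrix $Y$ takes the place of the matrix of bi-orthogonal polynomials and associated functions in \cite{W07}. In the next two propositions $\omega,u,v$ are independent complex variables near their physical values. The series (\ref{Gdef}) converge locally uniformly and are holomorphic in $(x,\omega,u,v)$, and $d$ is the total differential in these four variables.

\begin{proposition}\label{lax}
The determinant $D=\det G(x)$ does not depend on $x$. Suppose that $D\neq0$, and put
\begin{equation}\label{ABdef}
 A=\sum_{a=1}^3A_a\p_a:=\frac n2\,G(u)\p_3G(u)^{-1},\qquad
 B=\sum_{a=1}^3B_a\p_a:=\frac m2\,G(v)\p_3G(v)^{-1}.
\end{equation}
Then
\begin{equation}\label{laxeq}
 dY\,Y^{-1}=\tfrac12\,d\log D+\sum_{a=1}^3\big[A_a\,d\log f_a(x-u)+B_a\,d\log f_a(x-v)\big]\p_a .
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{fper}) we have $\psi_\pm(x+1)=\p_3\psi_\pm(x)$ and $\psi_\pm(x+\omega)=\psi_\mp(x)$. Hence
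\begin{equation}\label{Gper}
 G(x+1)=\p_3G(x)\p_3,\qquad G(x+\omega)=\p_1G(x)\p_1,
\end{equation}
while $w(x+1)=-w(x)$ and $w(x+\omega)=1/w(x)$.

The vector $\psi_+$ is holomorphic across $\R$. The vector $\psi_-$ continues across $\R$ from above if all contours are lowered slightly, and from below if they are raised. To compare the two continuations, move the contours one at a time past the pole at $\theta_j=x$, where $1/s(\theta_j-x)$ has residue $1/c_3$. Once a residue has been taken, the factors $s(\theta_i-x)^2$ change each remaining $s(\theta_i-x)^{-1}$ into $s(\theta_i-x)$, so no further residue occurs. The $r$ variables contribute equally, and summing over $r$ gives
\[
 \psi_-(x+i0)-\psi_-(x-i0)=2i\,w(x)\,\p_1\psi_+(x),\qquad x\in\R .
\]
Equivalently,
\begin{equation}\label{jump}
 Y(x+i0)=Y(x-i0)\begin{pmatrix}1&2i\\0&1\end{pmatrix}.
\end{equation}
By (\ref{Gper}) and (\ref{jump}), $\det G$ is entire and doubly periodic, so it is constant in $x$.

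Now consider the single-valued form
\[
 \Theta=dY\,Y^{-1}=dG\,G^{-1}+\tfrac12(d\log w)\,G\p_3G^{-1}.
\]
It is holomorphic across $\R$, because the matrix in (\ref{jump}) is constant. Pulling back by $x\mapsto x+1$ conjugates it by $\p_3$, and pulling back by $x\mapsto x+\omega$ conjugates it by $\p_1$. Modulo $\Lambda$ it is singular only at $x=u$ and $x=v$, where it differs by holomorphic forms from $A\,d\log(x-u)$ and $B\,d\log(x-v)$ respectively. Its trace is $d\log D$.

By (\ref{fper}), the right side of (\ref{laxeq}) has all of these properties too. The difference of the two sides is therefore traceless, with coefficients entire in $x$. The coefficient of $dx$ is periodic up to conjugation by $\p_3$ and $\p_1$, so it is bounded. It is then a constant traceless matrix commuting with $\p_1$ and $\p_3$, and so it is zero. Once it vanishes, the coefficients of $d\omega$, $du$ and $dv$ have the same periodicity, and they vanish for the same reason.
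\end{proof}

The $dx$ component of (\ref{laxeq}) is the linear system
\begin{equation}\label{linear}
 \partial_xY=\sum_{a=1}^3\big[A_a\ell_a(x-u)+B_a\ell_a(x-v)\big]\p_a\;Y ,
\end{equation}
and the other components deform it isomonodromically. This is a two-point case of the elliptic Schlesinger system studied in \cite{Ta,KMS}. The argument so far does not determine the scalar $D$, which is needed to obtain the correlations themselves and not just their ratios. We find it by the Coulomb gas integration by parts familiar from conformal field theory. Put
\begin{gather}
 \alpha_a=d\log(c_a/c_3),\qquad \beta_a=d\log f_a(v-u),\label{forms}\\
 H=\sum_{a=1}^3\big[2(A_a^2+B_a^2)\alpha_a+4A_aB_a\beta_a\big]-nm\,\beta_3 .\label{Hdef}
\end{gather}

\begin{proposition}\label{tau}
If $D\ne0$ then $d\log D=H$.
\end{proposition}

\begin{proof}
Let $\zeta(x)=\partial_x\log\vartheta_1(\pi x|\omega)$. This function is odd and has simple poles of residue $1$ on $\Lambda$. It satisfies $\zeta(x+1)=\zeta(x)$ and $\zeta(x+\omega)=\zeta(x)-2\pi i$. Fix a generic $x$ and let
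\[
 \X=2\pi i\,\partial_\omega+\sum_y\zeta(x-y)\,\partial_y ,
\]
where $y$ runs over all the point variables, other than $x$, of the function on which $\X$ acts. We claim that
\begin{equation}\label{key}
 \X\log f_a(y-y')=\ell_a(x-y)\,\ell_a(x-y').
\end{equation}
The vector field $\X$ is invariant under $y\mapsto y+1$ and $y\mapsto y+\omega$. By (\ref{fper}), these two shifts therefore multiply both sides of (\ref{key}) by the same signs, and at least one of the signs is negative. The left side is regular at $y=y'$. Modulo $\Lambda$, each side has a pole only at $y=x$, with polar part $\ell_a(x-y')/(x-y)$. The difference is thus a constant which changes sign under a shift, and this proves (\ref{key}). Letting $y'\to y$, and taking the constant term as $y'\to x$, we obtain
\begin{equation}\label{key2}
 \X\log c_a+\partial_y\zeta(x-y)=\ell_a(x-y)^2,\qquad
 \X\log s(y-x)=\ell_3'(x-y).
\end{equation}

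Let $I$ be the integrand of the $r$th term of $\psi_\pm(x)$, including the factor $c_3^{\,r}$, and put
\[
 L=\sum_{j=1}^r\ell_3(x-\theta_j),\qquad E=\partial_x\log w(x)=n\ell_3(x-u)+m\ell_3(x-v).
\]
Then $\partial_x\log I=\pm L$. Applying (\ref{key}) and (\ref{key2}) to each factor of $I$ gives
\[
 \X I+I\sum_{j=1}^r\partial_{\theta_j}\zeta(x-\theta_j)
 =(L^2+EL\pm\partial_xL)\,I=\partial_x^2I\pm E\,\partial_xI .
\]
The terms $\partial_{\theta_j}[\zeta(x-\theta_j)I]$ on the left are derivatives of periodic functions and integrate to zero. Hence $\X\psi_\pm=\psi_\pm''\pm E\psi_\pm'$, that is,
\[
 \X G=G''+E\,G'\p_3 .
\]
Let $J=G^{-1}G'$. This matrix is traceless, and $G^{-1}G''=J'+J^2$. Therefore
\[
 \X\log D=\tr J^2+E\tr(J\p_3)=\tr\big(J+\tfrac12E\p_3\big)^2-\tfrac12E^2 .
\]
Since $J+\frac12E\p_3$ is conjugate to $Y'Y^{-1}$, equation (\ref{linear}) gives
\[
 \X\log D=2\sum_{a=1}^3\big[A_a\ell_a(x-u)+B_a\ell_a(x-v)\big]^2
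 -\tfrac12\big[n\ell_3(x-u)+m\ell_3(x-v)\big]^2 .
\]
By (\ref{ABdef}) we have $\sum_aA_a^2=n^2/4$ and $\sum_aB_a^2=m^2/4$. By (\ref{key}) and (\ref{key2}) we have $\beta_a(\X)=\ell_a(x-u)\ell_a(x-v)$, and $\alpha_a(\X)=\ell_a(x-y)^2-\ell_3(x-y)^2$ for any $y$. So the right side equals $H(\X)$.

Finally, $1$, $\zeta(x-u)$ and $\zeta(x-v)$ are linearly independent functions of $x$. As $x$ varies, the vectors $\X$ therefore span the tangent space in $(\omega,u,v)$, and $d\log D=H$.
\end{proof}

We can now state the main result, in which no elliptic functions remain. For either phase, collect the eight correlations of the plaquette into the matrices
\begin{equation}\label{Fdef}
 \begin{aligned}
 F&=\varrho\begin{pmatrix}k^{1/4}\,\Gamma_{M+1,N+1}&k^{-1/4}\,\Gamma^*_{M,N}\\
 k^{-1/4}\,\Gamma^*_{M+1,N+1}&k^{1/4}\,\Gamma_{M,N}\end{pmatrix},\\
 \bar F&=\varrho\begin{pmatrix}k^{1/4}\,\Gamma_{M,N+1}&k^{-1/4}\,\Gamma^*_{M+1,N}\\
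 k^{-1/4}\,\Gamma^*_{M,N+1}&k^{1/4}\,\Gamma_{M+1,N}\end{pmatrix}.
 \end{aligned}
\end{equation}
Define one-forms on the plane of the couplings by
\begin{equation}\label{algforms}
 \begin{aligned}
 \alpha_1&=d\log\frac{|k-1|}{\sqrt k},&\qquad \beta_1&=d\log\frac{C\bar C-S-\bar S}{|k-1|},\\
 \alpha_2&=d\log\frac{k+1}{\sqrt k},& \beta_2&=d\log\frac{C\bar C+S-\bar S}{k+1},\\
 \alpha_3&=0,& \beta_3&=\tfrac12\,d\log\frac{S}{\bar S}.
 \end{aligned}
\end{equation}
For $k>1$ these agree with (\ref{forms}), by (\ref{fval}).

\begin{proposition}\label{main}
Let $K,\bar K>0$ with $k\ne1$, let $M\in\Z$ and $N\geq0$, and put $n=N+M+1$ and $m=N-M$.

{\rm(i)} For $k>1$ the correlations are values of the isomonodromic system (\ref{Gdef}) at its two singular points: $F=G(u)$ and $\bar F=G(v)$. For $k<1$ the same holds for $\p_1F$ and $\p_1\bar F$, with $G$ formed at the dual couplings.

{\rm(ii)} In both phases $D:=\det F=\det\bar F$ is nonzero. Put
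\[
 \sum_{a=1}^3A_a\p_a=\frac n2\,F\p_3F^{-1},\qquad \sum_{a=1}^3B_a\p_a=\frac m2\,\bar F\p_3\bar F^{-1},
\]
and define $H$ by (\ref{Hdef}) and (\ref{algforms}). Then $d\log D=H$, and the correlations satisfy the closed system
\begin{align}
 dF&=\Big\{\tfrac12H+\sum_{a=1}^3(A_a\alpha_a+B_a\beta_a)\p_a\Big\}F-\frac m2\,\beta_3\,F\p_3,\label{sysF}\\
 d\bar F&=\Big\{\tfrac12H+\sum_{a=1}^3(B_a\alpha_a+A_a\beta_a)\p_a\Big\}\bar F-\frac n2\,\beta_3\,\bar F\p_3.\label{sysFbar}
\end{align}
\end{proposition}

\begin{proof}
Let $k>1$. At $x=u$ the exponents of the weight in $\psi_\pm$ are $(n\pm1,m)$, and at $x=v$ they are $(n,m\pm1)$. By (\ref{ZGamma}) these belong to the sites $(M+1,N+1)$, $(M,N)$, $(M,N+1)$ and $(M+1,N)$. This proves (i), and Proposition \ref{lax} gives $\det F=\det\bar F$.

Each dual coupling is smaller than the original one. Griffiths' inequalities \cite{Gr} therefore give $0<\Gamma^*\leq\Gamma$ at every site, and so
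\[
 D=\varrho^2k^{-1/2}\big(k\,\Gamma_{M,N}\Gamma_{M+1,N+1}-\Gamma^*_{M,N}\Gamma^*_{M+1,N+1}\big)>0 .
\]
Thus (\ref{laxeq}) holds, and $d\log D=H$ by Proposition \ref{tau}.

Restrict (\ref{laxeq}) to $x=u+\varepsilon$ with $\varepsilon$ constant, and let $\varepsilon\to0$. In this limit
\[
 d\log f_a(x-u)\to\alpha_a+d\log c_3,\qquad d\log f_a(x-v)\to\beta_a,
\]
and so $d\log w\to n\,d\log c_3+m\beta_3$. We obtain
\[
 dF+\tfrac12(n\,d\log c_3+m\beta_3)F\p_3
 =\Big\{\tfrac12H+\sum_a(A_a\alpha_a+B_a\beta_a)\p_a\Big\}F+(d\log c_3)\,AF .
\]
The terms in $d\log c_3$ cancel because $AF=\frac n2F\p_3$, which leaves (\ref{sysF}). The same limit at $x=v$ gives (\ref{sysFbar}).

The duality (\ref{dual}) fixes $\varrho$ and the forms (\ref{algforms}), and replaces $F,\bar F$ by $\p_1F,\p_1\bar F$. This replacement changes the signs of $D,A_2,A_3,B_2,B_3$. It therefore fixes $H$ and conjugates the expressions in braces by $\p_1$. So the equations are invariant, and the case $k<1$ follows.
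\end{proof}

The equality $\det F=\det\bar F$ is one of the known difference equations \cite{MW,Pe}. The new content of (ii) is the differential system. In it the spin and disorder correlations appear as eigenvectors of the residue matrices $A$ and $B$.

The system can also be identified with a standard one in genus zero. Recall from \cite{JMMS,Du} that the isomonodromic deformations of
\begin{equation}\label{birkhoff}
 \partial_z\Psi=\Big({\rm diag}(\xi_1,\dots,\xi_4)+\frac Vz\Big)\Psi,\qquad V^{T}=-V,
\end{equation}
and the associated $\tau$-function are given by
\begin{equation}\label{DE}
 \begin{gathered}
 dV_{ij}=\sum_{l\neq i,j}V_{il}V_{lj}\,d\log\frac{\xi_i-\xi_l}{\xi_l-\xi_j},\\
 d\log\tau=-\sum_{i<j}V_{ij}^2\,d\log(\xi_i-\xi_j).
 \end{gathered}
\end{equation}

\begin{corollary}\label{so4}
Let $(\xi_1,\xi_2,\xi_3,\xi_4)=(C\bar C+S,\ C\bar C-S,\ \bar S,\ -\bar S)$. For each cyclic permutation $(a,b,c)$ of $(1,2,3)$ put $V_{bc}=-i(A_a+B_a)$ and $V_{a4}=-i(A_a-B_a)$. Then the antisymmetric matrix $V$ has eigenvalues $\pm(M+\frac12)$ and $\pm(N+\frac12)$, and (\ref{DE}) holds with
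\[
 \tau=\frac{S^{(N+1/2)^2}\,\bar S^{(M+1/2)^2}}{|k^2-1|^{1/2}}
 \big(k\,\Gamma_{M,N}\Gamma_{M+1,N+1}-\Gamma^*_{M,N}\Gamma^*_{M+1,N+1}\big).
\]
\end{corollary}

\begin{proof}
Put $\eta_a^\pm=\alpha_a\pm\beta_a+\frac12d\log k$. Since $(C\bar C)^2-(S\pm\bar S)^2=(k\mp1)^2$, we have
\[
 \eta_a^+=d\log(\xi_b-\xi_c),\qquad \eta_a^-=d\log(\xi_a-\xi_4).
\]
By (\ref{sysF}) and (\ref{sysFbar}), $dA$ and $dB$ are the commutators of the respective expressions in braces with $A$ and $B$. For $T_a^\pm=A_a\pm B_a$ this says
\[
 dT_a^\pm=i\big[T_b^+T_c^\pm(\eta_b^+-\eta_c^\pm)+T_b^-T_c^\mp(\eta_b^--\eta_c^\mp)\big],
\]
which is the first line of (\ref{DE}). The eigenvalues follow from $\sum_{i<j}V_{ij}^2=-\frac12(n^2+m^2)$ and ${\rm Pf}\,V=\frac14(m^2-n^2)$. Finally,
\begin{align*}
 \sum_a\big[(T_a^+)^2\eta_a^++(T_a^-)^2\eta_a^-\big]
 &=H+nm\beta_3+\tfrac14(n^2+m^2)\,d\log k\\
 &=d\log D+(N+\tfrac12)^2d\log S+(M+\tfrac12)^2d\log\bar S ,
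\end{align*}
which is the second line.
\end{proof}

A single correlation can be isolated by elimination. The resulting equation shares with (\ref{JM}) the property that neither its order nor its degree grows with the separation. This applies in particular to the isotropic model.

\begin{corollary}\label{scalar}
Let $S$ and $\bar S$ be positive algebraic functions of $t$ on an interval where $k\neq1$. Then $y=\frac{d}{dt}\log\Gamma_{M,N}$ satisfies a nontrivial polynomial differential equation of order at most four, with coefficients algebraic in $t$, whose degree is bounded independently of $M$ and $N$.
\end{corollary}

\begin{proof}
Let $x_1=F_{21}/F_{11}$ and $x_2=F_{12}/F_{22}$, define $x_3,x_4$ in the same way from $\bar F$, and put $\Delta=(1-x_1x_2)(1-x_3x_4)$. The entries of $A$ and $B$ are polynomials in the $x_i$ divided by $\Delta$. By (\ref{sysF}) and (\ref{sysFbar}), $y$ and the $dx_i/dt$ are polynomials in $x_1,\dots,x_4,1/\Delta$, with coefficients algebraic in $t$ and degrees bounded independently of $M,N$. The same is then true of $y',\dots,y^{(4)}$.

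There are $\binom{R+5}{5}$ monomials of degree at most $R$ in $y,y',\dots,y^{(4)}$. After multiplication by a common power of $\Delta$ they become polynomials of degree $O(R)$ in four variables, and these lie in a space of dimension $O(R^4)$. The monomials are therefore linearly dependent once $R$ exceeds a bound that does not depend on $M,N$.
\end{proof}

We finish with two special cases in which the system reduces to \PVI. The first is $M=N$. Here $m=0$ and $B=0$, and (\ref{sysF}) gives
\[
 dA_a=2iA_bA_c(\alpha_b-\alpha_c).
\]
This is the Euler top form of \PVI\ \cite{Du}, and it involves only $k$ and the diagonal correlations. Equation (\ref{sysFbar}) becomes linear in $\bar F$, with coefficients determined by $A$. So the next-to-diagonal correlations solve the linear problem attached to the diagonal ones, with the anisotropy as spectral variable. This is the conclusion of \cite{W07}, in a different Lax representation.

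The second case is the low temperature curve called $\nu=-k$ in \cite{BMM}, which in our notation is $S^2=-1$. We use two results of Okamoto \cite[\S1]{Ok}. Let $(Q,P)$ solve Hamilton's equations with Hamiltonian $H_{\rm VI}$, where
\begin{multline*}
 t(t-1)H_{\rm VI}=Q(Q-1)(Q-t)P^2+(b_1+b_3)(b_1+b_4)(Q-t)\\
 -\big[(b_1+b_2)(Q-1)(Q-t)+(b_1-b_2)Q(Q-t)+(b_3+b_4)Q(Q-1)\big]P .
\end{multline*}
First, $h=t(t-1)H_{\rm VI}+(b_1b_3+b_1b_4+b_3b_4)t-\frac12\sum_{i<j}b_ib_j$ satisfies
\begin{equation}\label{oka}
 h'[t(t-1)h'']^2+\big[h'\big(2h-(2t-1)h'\big)+b_1b_2b_3b_4\big]^2=\prod_{i=1}^4(h'+b_i^2).
\end{equation}
Second, $h^+=h-Q(Q-1)P+(b_1+b_4)Q-\frac12(b_1+b_2+b_4)$ satisfies (\ref{oka}) with $b_3$ replaced by $b_3+1$.

\begin{corollary}\label{bmm}
Let $0\leq M<N$, $k>1$ and $t=k^{-2}$. Continue $\Gamma_{M,N}$ at fixed $k$ through real values of $S^2$ to $S^2=-1$, and put
\[
 \sigma_{M,N}(t)=t(t-1)\frac{d}{dt}\log\Gamma_{M,N}-\frac t4,\qquad \epsilon=\tfrac12\big(1+(-1)^{M+N}\big).
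\]
Then $h=\sigma_{M,N}-\frac14M^2t-\frac18(N^2-M^2-\epsilon)$ satisfies (\ref{oka}) with parameters $b=\frac12(M,-M,N+\epsilon,N-\epsilon)$.
\end{corollary}

\begin{proof}
It suffices to take $M+N$ odd and to treat the sites $(M,N)$ and $(M,N+1)$ together. Use the plaquette with lower left corner $(M-1,N)$, so that $n=N+M$ is odd and $m=N-M+1\geq2$ is even. Then $F_{11}$ and $\bar F_{22}$ are $(1-t)^{-1/4}$ times $\Gamma_{M,N+1}$ and $\Gamma_{M,N}$ respectively.

All exponents in the weights of $F$ and $\bar F$ are non-negative. These matrices are therefore analytic in $v-u$ as it moves through $0$ to the point $v-u=\frac12$, which corresponds to $S^2=-1$. Equations (\ref{sysF}) and (\ref{sysFbar}) persist there, with the forms (\ref{forms}). We may take $\kappa$ small, so that $D\neq0$, and extend the conclusion by analyticity.

At $v-u=\frac12$ we have $f_1=f_2=1$ and $f_3=\sqrt\kappa$. Hence $\beta_1=\beta_2=0$ and $\beta_3=\frac12d\log\kappa$. The reflection $\theta\mapsto2u-\theta$ reverses the sign of the weights in $\bar F$, so the odd terms of (\ref{Zdef}) vanish. Thus $\bar F$ is diagonal and $B=\frac m2\p_3$. The weight in the first column of $F$ is non-negative, so $X=F_{21}/F_{11}>0$. Since $(1,X)^T$ is an eigenvector of $A$ with eigenvalue $n/2$, we can write
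\[
 A=\frac12\begin{pmatrix}n-j&j/X\\(2n-j)X&j-n\end{pmatrix},\qquad Q=\kappa X^2,\qquad P=\frac{j}{4Q}.
\]

Let $\delta=\kappa\,d/d\kappa$ and $\mathsf H=H(\delta)$. We have $(t-1)\alpha_1(\delta)=\frac12(1+\kappa)^2$ and $(t-1)\alpha_2(\delta)=\frac12(1-\kappa)^2$, so (\ref{Hdef}) becomes
\[
 4(t-1)\mathsf H=\frac{tj^2}{Q}+Q(2n-j)^2+(1+t)j(2n-j)-2(t-1)mj .
\]
Regard $\mathsf H$ as a function of $X,j,\kappa$. Equations (\ref{sysF}) and (\ref{sysFbar}) give
\begin{gather*}
 \delta\log X=\partial_j\mathsf H,\qquad \delta j=-X\partial_X\mathsf H,\qquad
 \delta\log\bar F_{22}=\tfrac12\mathsf H+\tfrac14j,\\
 \delta\log F_{11}=\tfrac12\mathsf H+\frac{(1+t)j+2Q(2n-j)}{4(t-1)} .
\end{gather*}
Multiplying the last two equations by $\frac12(t-1)$ and substituting $j=4QP$ yields
\begin{align*}
 \sigma_{M,N}&=Q(Q-1)(Q-t)P^2-Q\big[M(Q-t)+N(Q-1)\big]P+\tfrac14n^2Q=:\mathcal H,\\
 \sigma_{M,N+1}&=\mathcal H-Q(Q-1)P+\tfrac12nQ .
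\end{align*}
The first two equations become $t(t-1)Q'=\partial_P\mathcal H$ and $t(t-1)P'=-\partial_Q\mathcal H$. Now $\mathcal H=t(t-1)H_{\rm VI}+\frac14n^2t$ with $b=\frac12(M,-M,N,N)$. For these parameters Okamoto's functions $h$ and $h^+$ are exactly the functions of the statement at $(M,N)$ and at $(M,N+1)$.
\end{proof}

After removal of a common factor $h'$, the equation of Corollary \ref{bmm} becomes, with $\sigma=\sigma_{M,N}$,
\begin{multline*}
 [t(t-1)\sigma'']^2+4\sigma'(t\sigma'-\sigma)\big((t-1)\sigma'-\sigma\big)\\
 -M^2(t\sigma'-\sigma)^2-N^2\sigma'^2+(M^2+N^2-\epsilon)\,\sigma'(t\sigma'-\sigma)=0 .
\end{multline*}
This is the equation obtained from series in \cite[\S3.1]{BMM}, so the agreement is also an independent check of Proposition \ref{main} away from the diagonal.

Inserting a factor $\lambda^r$ in (\ref{Zdef}) changes only the constant $2i$ in (\ref{jump}), which becomes $2i\lambda$. Equations (\ref{sysF}) and (\ref{sysFbar}) therefore also hold for the $\lambda$-extended correlations, wherever $D\ne0$. The critical line $k=1$ is a singular locus of the system, as $t=1$ is for (\ref{JM}), and we have not treated it; for the correlations there see \cite{AYP}. We have also not written out the scalar equation of Corollary \ref{scalar}. The explicit form of our generalisation of (\ref{JM}) is the system (\ref{sysF}), (\ref{sysFbar}).

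\end{document}
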